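# A Gadget-Free Proof that Online Color Refinement Is Not Competitive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Color refinement repeatedly splits the vertex classes of a graph, and its running time depends on the order of the splits. Anders, Schweitzer and Wetzels [ICALP 2021] proved that every online strategy for choosing this order loses a logarithmic factor against the optimum, on graphs where the optimum is linear.

We give a short, self-contained proof of their theorem that needs neither gadgets nor an adaptive adversary. The graphs come from a binary tree with one hidden bit at each inner node. A strategy that knows the bits pays for each edge at most three times. Every other fixed choice of online strategy pays for a logarithmic number of passes on average over the bits. The same bound follows for randomized strategies.

## 1 Introduction

Color refinement partitions the vertices of a graph by comparing their numbers of neighbors in the current classes. It is the inner loop of practical isomorphism solvers [6] and underlies widely used graph kernels [8]. With the technique of Hopcroft [5], it runs in time $O((n+m)\log n)$ on graphs with $n$ vertices and $m$ edges. Berkholz, Bonsma and Grohe [2] showed that on some graphs no order of splits does better. For automata and transition systems, the order of splits is studied in [7] and related lower bounds are proved in [4].

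A worst case bound does not say whether an algorithm can find a good order when one exists. Anders, Schweitzer and Wetzels [1] formalized this question in an online model and answered it negatively. For every strategy there are graphs on which it pays $\Omega(m\log m)$, although $O(m)$ is possible.

Their proof, the only one we are aware of, modifies the layered graphs of [2]. It turns the gadget of Cai, Fürer and Immerman [3] into a unidirectional gadget, and assembles many of these into concealer gadgets. The analysis shows that concealer gadgets are indistinguishable and establishes an invariant for the partitions that can occur on the layers. An adversary then rewires the gadgets one level after another.

**Contribution.** We prove the same theorem, in the same model, from a single formula for neighbor counts (Lemma 2).

The graphs of [1] conceal which split leads to the next level. Ours conceal which of two equivalent splits is the cheap one. Take a bipartite graph and cut both sides in half. A hidden bit matches the halves either straight or crossed, and the construction recurses on the two matched pairs. A half can be split equally well with respect to either half of the opposite side. Using the unmatched half costs edges that are never needed again. Using the matched half costs all the edges of a recursive subproblem. An online strategy cannot tell the two apart, so with probability at least $1/2$ it makes the expensive choice. This happens at every inner node of a tree of logarithmic depth.

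Several ideas are taken from earlier work. From [1] we keep the plan of the proof: a fast strategy for each graph, and a slow graph for each strategy, found by comparing graphs that look alike to the strategy. From [2] we take the repeated halving of blocks, with a constant fraction of the edges placed inside the smallest blocks. The choice between straight and crossed resembles the twist in [3], and the final averaging step is the easy direction of Yao's principle [9]. The proof does not invoke any result of these papers.

## 2 Color Refinement

Graphs are finite, simple and undirected, and $|G|$ is the number of vertices plus the number of edges of $G$. We write $d_C(v)$ for the number of neighbors of a vertex $v$ in a set $C$. A partition of the vertices is *equitable* if $d_C$ is constant on $D$ for all classes $C$ and $D$.

Let $C$ and $D$ be unions of color classes of a coloring $\pi$. The refinement $(C,D)$, or *refining $D$ with respect to $C$*, splits each class inside $D$ according to the values of $d_C$. The new colors are named by a fixed rule from $\pi$ and the values of $d_C$ on $D$. The *cost* of the refinement is the number of edges with one end in $C$ and the other in $D$.

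We need one standard observation.

**Lemma 1.** *If every class of an equitable partition $\rho$ is monochromatic, then this remains true after any refinement.*

*Proof.* The set $C$ is a union of classes of $\rho$, so $d_C$ is constant on each class of $\rho$. ∎

Hence all sequences of refinements that lead from the monochromatic coloring to an equitable partition end in the same one, the coarsest equitable partition.

### 2.1 Partial Quotient Graphs

The information available to a strategy is described in [1] by the *partial quotient graph* $P(G,\pi)$. It has one vertex for each set of colors. We identify this vertex with the corresponding union of color classes, and label it with the size of that union. There is an edge from $D$ to $C$ exactly if $d_C$ is constant on $D$, and the edge is labeled with this constant.

In particular, if $d_C$ is not constant on $D$, the pair contributes only a missing edge, whatever the values of $d_C$ are.

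### 2.2 Online Model

A *strategy* $W$ maps the sequence of partial quotient graphs seen so far to the next refinement $(C,D)$. Its *run* on $G$ starts with the monochromatic coloring and stops when the coloring is equitable. As in [1], we consider *valid* strategies, meaning those whose run stops on every graph. The total cost of the run is $\operatorname{cost}(W,G)$, and $\operatorname{opt}(G)$ is the minimum of this cost over all valid strategies.

Any sequence of refinements that makes the coloring of $G$ equitable gives an upper bound on $\operatorname{opt}(G)$. Indeed, a valid strategy can follow this fixed sequence for as long as it applies, and afterwards always pick two color classes with a missing edge.

## 3 Competitive Ratio

This section proves the following result, which is Theorem 1 of [1].

**Theorem 1.** *For every valid strategy $W$ there is an infinite family of graphs $G_k$ with $\operatorname{opt}(G_k)\in\Theta(|G_k|)$ and*
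$$\operatorname{cost}(W,G_k)\in\Omega\big(\operatorname{opt}(G_k)\cdot\log \operatorname{opt}(G_k)\big).$$

We first define a class $\mathcal S_k$ of *switch graphs*. We then show that each of them has a linear optimum, and that each strategy is slow on a random one.

### 3.1 Switch Graphs

Fix $k\ge 2$ and put $N=2^{k+1}$.

**Vertices.** For every binary word $u$ of length $k+1$ there are two sets $X_u$ and $Y_u$, called *fibers*. Each fiber consists of $N$ vertices, numbered $0,\dots,N-1$. For a shorter word $p$, let $X_p$ be the union of the fibers $X_u$ for which $u$ starts with $p$, and define $Y_p$ likewise. The empty word gives the sets $X$ and $Y$, and $V=X\cup Y$.

**Blocks.** A graph in $\mathcal S_k$ is specified by a *switch* $s_p\in\{0,1\}$ for every word $p$ of length less than $k$. The switches determine a binary tree of *blocks*, whose root is $(X,Y)$. The *level* of a block $(X_p,Y_q)$ is the common length of $p$ and $q$. Blocks of level $k$ are *leaves*. Every other block is *inner* and has the two children
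$$\big(X_{pa},\,Y_{q(a\oplus s_p)}\big),\qquad a\in\{0,1\},$$
where $\oplus$ is addition modulo 2.

We call $X_p$ and $Y_q$ the *sides* of the block, and $X_{p0},X_{p1},Y_{q0},Y_{q1}$ its *halves*. The $2^\ell$ blocks of level $\ell$ partition $V$. Flipping $s_p$ changes only the proper descendants of $(X_p,Y_q)$.

**Edges.** Each pair of fibers $X_u,Y_v$ has a weight $\mu(u,v)$, initially zero. To *link* $X_p$ and $Y_q$ with weight $t$ means to add $t$ to the weight of every pair $X_u\subseteq X_p$, $Y_v\subseteq Y_q$. We use three kinds of links.

- *Start links.* Link $X_0$ and $Y_1$ with weight $1$, and link $X_1$ and $Y_1$ with weight $2$.
- *Light links.* For every inner block $(X_p,Y_q)$ and all $a,b\in\{0,1\}$, link $X_{pab}$ and $Y_{qba}$ with weight $1$.
- *Heavy links.* For every leaf $(X_p,Y_q)$, link $X_p$ and $Y_q$ with weight $N/2$.

All weights are at most $2+k+N/2\le N$. We join vertex $i$ of $X_u$ to vertex $j$ of $Y_v$ if $(j-i)\bmod N<\mu(u,v)$. The bipartite graph between the two fibers is then $\mu(u,v)$-regular. So the partition into fibers is equitable, and by Lemma 1 every color class in every run is a union of fibers. Neighbors in a union of fibers can be counted by adding up the contributions of the links.

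$$
s_p=0:\ \left(\begin{array}{cc|cc}
1^*&0^*&0&0\\ 0^*&0^*&1&0\\ \hline 0&1&0^*&0^*\\ 0&0&0^*&1^*
\end{array}\right)
\qquad\quad
s_p=1:\ \left(\begin{array}{cc|cc}
1&0&0^*&0^*\\ 0&0&1^*&0^*\\ \hline 0^*&1^*&0&0\\ 0^*&0^*&0&1
\end{array}\right)
$$

*Figure 1: The light links of an inner block $(X_p,Y_q)$. The rows are $X_{p00},\dots,X_{p11}$ and the columns are $Y_{q00},\dots,Y_{q11}$. The switch only decides which two quadrants (starred) are the children.*

**Degrees.** A leaf gives each of its vertices $N$ neighbors. An inner block of level $\ell$ gives each of its vertices $N/2^{\ell+2}$ neighbors, and these numbers sum to $N/2-1$ over $\ell=0,\dots,k-1$. The start links add $N/2$, $N$, $0$ and $3N/2$ neighbors on $X_0$, $X_1$, $Y_0$ and $Y_1$, respectively. Thus the partition by degree consists of the four halves of the root, and every graph in $\mathcal S_k$ has
$$n=2N^2\ \text{ vertices}\qquad\text{and}\qquad m=N^2\big(\tfrac94N-1\big)\ \text{ edges}.$$

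The next lemma describes how one switch affects neighbor counts while all other switches stay fixed. We write $[A]$ for $1$ if the statement $A$ holds and for $0$ otherwise.

**Lemma 2.** *Let $B=(X_p,Y_q)$ be an inner block, and let $C$ be a union of fibers that contains each half of $B$ entirely or not at all. There are numbers $c_0,c_1,r$ and $h>0$, all independent of $s_p$, such that for all $a,b\in\{0,1\}$ and $v\in X_{pab}$,*
$$d_C(v)=c_a+h\,[Y_{qb}\subseteq C]+r\,[Y_{q(a\oplus s_p)}\subseteq C].\tag{1}$$
*The same statement holds with the two sides exchanged. For $v$ outside $B$, the number $d_C(v)$ is independent of $s_p$.*

*Proof.* Let $\ell$ be the level of $B$ and let $v\in X_{pab}$. We sort the links into three groups.

The links of $B$ itself give $v$ exactly $h=N/2^{\ell+2}$ neighbors. They all lie in $Y_{qba}\subseteq Y_{qb}$, which accounts for the second term.

The links of the proper descendants of $B$ give $v$ a number $r$ of neighbors that depends only on $k$ and $\ell$. They all lie in the child of $B$ containing $v$, hence in $Y_{q(a\oplus s_p)}$. This accounts for the third term.

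The remaining links do not depend on $s_p$. Those that touch $B$ are start links or links of proper ancestors of $B$, so their ends are indexed by words of length at most $\ell+1$. Such an end contains $X_{pa}$ or is disjoint from it. These links therefore contribute the same number $c_a$ for all $v\in X_{pa}$.

The argument for the other side is symmetric. A vertex outside $B$ is touched only by links of the third group. ∎

### 3.2 A Fast Strategy for Every Switch Graph

A strategy that knows the switches only needs to refine between halves that lie in different children.

**Lemma 3.** *Every $G\in\mathcal S_k$ satisfies $m\le\operatorname{opt}(G)\le 3m$, and its coarsest equitable partition is the partition into fibers.*

*Proof.* The graph is not regular, so every run must use the refinement $(V,V)$, which costs $m$. We begin with this refinement. It produces the four halves of the root.

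We then process the inner blocks, parents before children. Suppose the halves of $(X_p,Y_q)$ are unions of color classes. For each $a\in\{0,1\}$ put $a'=a\oplus s_p\oplus1$, and refine each of $X_{pa}$ and $Y_{qa'}$ with respect to the other. By (1), the count in $Y_{qa'}$ equals $c_a+h\,[b=a']$ on $X_{pab}$. So $X_{pa0}$ and $X_{pa1}$ become unions of color classes, and by symmetry so do $Y_{qa'0}$ and $Y_{qa'1}$. After these four refinements, the halves of both children are unions of color classes.

The halves of the leaves are the fibers, which are never split. The process therefore ends with the partition into fibers. This partition is equitable, and by Lemma 1 it is the coarsest one.

Processing a block charges only edges that run between its two children, each of them twice. An edge runs between the two children of at most one block. The total cost is thus at most $m+2m$. ∎

### 3.3 A Slow Switch Graph for Every Strategy

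Fix a valid strategy $W$. A step of its run *opens* an inner block $B$ if it is the first step after which some half of $B$ is not monochromatic. Each half of $B$ contains at least two fibers, so by Lemma 3 every inner block is opened at some point.

Call a pair $(C,D)$ *critical* for $B$ if $D$ contains a half of one side of $B$ and $C$ contains exactly one half of the other side. We show that $W$ has to commit to a critical pair before it learns the switch of $B$.

**Lemma 4.** *Let $G,G'\in\mathcal S_k$ differ only in the switch of an inner block $B$. Then the runs of $W$ on $G$ and $G'$ open $B$ with the same pair $(C,D)$, and this pair is critical for $B$.*

*Proof.* Let $\pi$ be a coloring in which all fibers and all four halves of $B$ are monochromatic. Let $C$ and $D$ be any unions of its classes. Lemma 2 applies to $C$, and there are two cases.

1. *The pair $(C,D)$ is critical.* On the half contained in $D$, the second term of (1) depends on $b$ and the other terms do not. So in both graphs, $d_C$ is not constant on this half.
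2. *The pair $(C,D)$ is not critical.* For each half contained in $D$, the set $C$ contains both halves of the other side or neither. Both brackets in (1) are then $1$, or both are $0$. So $d_C$ is constant on this half, with the same value in $G$ and $G'$. Outside $B$ the counts agree as well. Hence $d_C$ is the same function on $D$ in both graphs.

In the first case, neither partial quotient graph has an edge from $D$ to $C$. In the second case, the edge is absent from both, or present in both with the same label. The vertex labels depend only on $\pi$. Therefore $P(G,\pi)=P(G',\pi)$.

Now suppose that the two runs have produced the same colorings so far and have not opened $B$, as is the case at the start. Then $W$ has seen the same partial quotient graphs in both runs and picks the same pair. If this pair is not critical, both runs obtain the same new coloring and $B$ remains unopened. If it is critical, both runs open $B$. The lemma follows by induction. ∎

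**Lemma 5.** *If $G\in\mathcal S_k$ is chosen uniformly at random, then $\mathbb E[\operatorname{cost}(W,G)]\ge km/9$.*

*Proof.* Call an inner block *expensive* if the pair $(C,D)$ that opens it has one side of some child in $C$ and the other side of that child in $D$.

Fix a word $p$ of length $\ell<k$, and pair up the graphs in $\mathcal S_k$ by flipping $s_p$. The two graphs of a pair have the same block $B=(X_p,Y_q)$. By Lemma 4, both runs open $B$ with the same $(C,D)$, where $D$ contains a half of one side and $C$ contains a half of the other. These two halves form a child of $B$ in one of the two graphs. Hence the block with side $X_p$ is expensive with probability at least $1/2$.

If $B$ is expensive, the step that opens it pays for all edges inside one child. Each side of that child has $N^2/2^{\ell+1}$ vertices, and the heavy links give each of them $N$ neighbors on the other side. So the step pays for at least $N^3/2^{\ell+1}$ edges inside $B$.

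These payments can be added up. When a step opens $B$, its set $C$ contains exactly one half of a side of $B$. That side was therefore not monochromatic before the step. It lies inside a half of every proper ancestor of $B$, so all these ancestors were opened in earlier steps. Consequently, blocks opened in the same step are vertex-disjoint, and we count different edges for them.

There are $2^\ell$ blocks of level $\ell$, so
$$\mathbb E[\operatorname{cost}(W,G)]\ \ge\ \sum_{\ell=0}^{k-1}2^\ell\cdot\frac12\cdot\frac{N^3}{2^{\ell+1}}\ =\ \frac{kN^3}{4}\ \ge\ \frac{km}{9}.\qquad∎$$

*Proof of Theorem 1.* For each $k\ge2$, Lemma 5 provides a graph $G_k\in\mathcal S_k$ with $\operatorname{cost}(W,G_k)\ge km/9$. By Lemma 3 we have $m\le\operatorname{opt}(G_k)\le3m$. Since $n\le m$, this gives $\operatorname{opt}(G_k)\in\Theta(|G_k|)$. Moreover, $\operatorname{opt}(G_k)<8N^3=2^{3k+6}\le 2^{6k}$. Hence
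$$\operatorname{cost}(W,G_k)\ \ge\ \frac1{162}\,\operatorname{opt}(G_k)\cdot\log_2\operatorname{opt}(G_k).\qquad∎$$

The random graph in Lemma 5 does not depend on $W$. We can therefore also average over a randomized strategy, that is, a probability distribution on valid strategies.

**Corollary 6.** *Theorem 1 also holds for the expected cost of every randomized strategy.*

Finally, we note how switch graphs differ from the graphs of [1] in respects that Theorem 1 does not address. They are denser, with $m\in\Theta(n^{3/2})$, although adding $m$ isolated vertices makes them sparse without affecting the argument. The proof also uses two features of the online model: a strategy chooses both $C$ and $D$, and a missing edge of the partial quotient graph carries no label. The comparison of stacks and queues in [1] and the approximation hardness proved there are separate results, which we do not reprove.
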